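\documentclass[a4paper,11pt]{article}
\pdfoutput=1
\usepackage{jcappub}
\usepackage[T1]{fontenc}

\title{Exact bounds on Shapiro time delay in massive scalar-tensor theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Light propagation outside a static spherical body is studied in scalar-tensor theories without any weak-field expansion. For any number of ghost-free scalar fields, with arbitrary potential and conformal coupling, we prove that the travel time and the deflection angle never exceed their Schwarzschild values for the same total mass. Equality requires the fields to be constant outside the ray. The proof uses a mass function built from the optical metric, which we show to be monotonic. This function also defines a parameter $\gamma$ to all orders and brackets the value measured by the Shapiro delay. For non-negative potentials we obtain explicit bounds on the scalar correction, which are saturated in the weak-field limit for every scalar mass. Finally, we show that light propagation determines the scalar potential but not the coupling to matter. Hybrid metric-Palatini f(R)-gravity serves as an example.}

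\begin{document}
\maketitle
\flushbottom

\section{Introduction}

The parametrized post-Newtonian (PPN) formalism describes the leading effect of gravity on light by one number, $\gamma$ \cite{will}. Its best measurement comes from the Shapiro delay of signals exchanged with the Cassini spacecraft \cite{cassini}. A massive scalar field does not fit this scheme, because its Yukawa potential makes the PPN coefficients depend on distance. Two questions then arise. Which property of the metric does a time-delay experiment measure? And how far, and in which direction, can the result depart from general relativity (GR)?

Most earlier answers are of first order in the field. L.~Perivolaropoulos \cite{papa} found a distance-dependent $\gamma$ in massive Brans-Dicke theory. J.~Alsing et al.\ \cite{alsing} showed that the delay differs from GR only through the Keplerian mass of the source; see also \cite{deng,karam}. P.~I.~Dyadina and S.~P.~Labazova \cite{dl} computed the delay in hybrid metric-Palatini f(R)-gravity. They concluded that the parameter $\tilde\gamma$ in the delay equals the metric parameter $\gamma^{\rm eff}$ at the radius where the Keplerian mass is measured. J.~D.~Toniato and D.~C.~Rodrigues \cite{toniato} stressed that, at this order, the parameter seen by light is independent of the impact parameter throughout Horndeski gravity.

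The energy of the scalar field first acts on light at second order. J.~D.~Bekenstein and R.~H.~Sanders \cite{bs} showed that a scalar field of positive energy reduces the bending by a weakly gravitating system. For massless fields the second-order deflection is known \cite{def,vnc}. The work closest to ours is that of Y.~Kumaran and I.~Lopes \cite{kl} on $R+\alpha R^2$ gravity. They derived the correction to the deflection and the delay that is quadratic in the scalar amplitude, found it to be negative, and tested its range of validity numerically. Exact comparisons with the Schwarzschild metric are known for the photon sphere and the shadow under energy conditions \cite{yanglu}, but these concern only the critical orbit.

In this article we treat a static spherical body exactly. We prove that the sign found in \cite{bs,kl} holds to all orders, for every ghost-free theory with an arbitrary potential of either sign. We replace the first-order equality of \cite{dl} by an exact two-sided inequality. Under positivity conditions stated below, we also show that the mass inferred from light bending is monotonic in the impact parameter, and we turn the second-order formulas into bounds valid in strong fields. To our knowledge these all-orders statements are new.

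Section~\ref{sec2} introduces the theories and their exterior field equations. Section~\ref{sec3} contains the results on $\gamma$, the delay and the deflection, and the reconstruction of the potential. Section~\ref{sec4} summarizes them and discusses their limits.

We use the signature $(-,+,+,+)$, set $c=1$, and measure the masses of bodies in units of length.

\section{Hybrid f(R)-gravity and general scalar-tensor theories}\label{sec2}

We consider the Einstein-frame action
\begin{equation}\label{act}
S=\frac{1}{16\pi G_*}\int d^4x\sqrt{-g}\,\Bigl[R-2\sigma_{IJ}(\varphi)\,\partial_\mu\varphi^I\partial^\mu\varphi^J-4W(\varphi)\Bigr]+S_m\bigl[a^2(\varphi)g_{\mu\nu}\bigr].
\end{equation}
The functions $\sigma_{IJ}$, $W$ and $a>0$ are smooth. Matter and light couple to the physical metric $a^2g_{\mu\nu}$. The theory is \emph{ghost-free} if $\sigma_{IJ}$ is positive definite. For one field we write $\alpha^2=\sigma^{-1}(d\ln a/d\varphi)^2$, and we call the field canonical if $\sigma=1$.

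Massive Brans-Dicke theory and metric f(R)-gravity are of this form. So is hybrid f(R)-gravity, whose Jordan-frame Lagrangian is $[(1+\phi)R+\frac{3}{2\phi}(\partial\phi)^2-V]/16\pi G$ \cite{hybrid}. If $\phi_0$ is the asymptotic value of $\phi$, a conformal transformation gives $G_*=G/(1+\phi_0)$ and
\begin{equation}\label{hyb}
a^2=\frac{1+\phi_0}{1+\phi},\qquad \sigma=-\frac{3}{4\phi(1+\phi)^2},\qquad W=\frac{(1+\phi_0)V}{4(1+\phi)^2},\qquad \alpha^2=-\frac{\phi}{3}.
\end{equation}
The hybrid theory is therefore ghost-free for $-1<\phi<0$, and its scalar is a ghost for $\phi>0$.

Outside matter, $R_{\mu\nu}=2\sigma_{IJ}\partial_\mu\varphi^I\partial_\nu\varphi^J+2Wg_{\mu\nu}$. We take
\begin{equation}\label{metric}
ds^2=-A(x)\,dt^2+\frac{dx^2}{A(x)}+r^2(x)\,d\Omega^2,\qquad \varphi^I=\varphi^I(x),
\end{equation}
and put $\kappa=\sigma_{IJ}\varphi^{I\prime}\varphi^{J\prime}$. A prime on a field or a metric function denotes $d/dx$. The components $R^x_x-R^t_t$, $R^\theta_\theta-R^t_t$ and $G^x_x$ give
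\begin{align}
r''&=-\kappa r,\label{e1}\\
z'&=1,& z&\equiv Arr'-\tfrac12r^2A',\label{e2}\\
D&=r^2(A\kappa-2W),& D&\equiv Ar'^2+rr'A'-1.\label{e3}
\end{align}
The potential is absent from the first two equations. This fact is familiar from the construction of exact solutions with scalar hair \cite{bl,bronnikov}.

As in \cite{dl}, we neglect the cosmological constant. At infinity the fields tend to constants with $W=0$ and $a=1$, and
\begin{equation}\label{asym}
r=x+o(1),\quad r'=1+o(x^{-1}),\quad A=1-\frac{2M}{x}+o(x^{-1}),\quad A'=\frac{2M}{x^2}+o(x^{-2}).
\end{equation}
Here $M>0$ is the total (ADM) mass in the Einstein frame. These conditions allow both massless and massive fields. Equation \eqref{e2} then gives
\begin{equation}\label{B}
z=x-3M,\qquad \Bigl(\frac{A}{r^2}\Bigr)'=-\frac{2z}{r^4}.
\end{equation}
We work outside the body and outside any photon sphere, so that $A$, $r$ and $z$ are positive.

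\section{Light propagation}\label{sec3}

\subsection{Optical mass}\label{sec31}

Define the optical radius $\rho=r/\sqrt A$. It is the same in both conformal frames, and $2\pi\rho$ is the time light would take to be guided around a great circle. By \eqref{B} it increases with $x$. By Fermat's principle, light rays are the geodesics of the optical metric \cite{acl}
\begin{equation}\label{opt}
dt^2=\frac{d\rho^2}{h^2}+\rho^2d\Omega^2,\qquad h=A\rho'=\frac{\rho z}{r^2}.
\end{equation}
The \emph{exterior} will mean a matter-free region $\rho\ge\rho_0$ with $\rho_0>3\sqrt3M$.

For the Schwarzschild metric of mass $\mu$, with $u=\mu/r$,
\begin{equation}\label{schw}
h=\frac{1-3u}{\sqrt{1-2u}},\qquad y\equiv\frac{\mu}{\rho}=u\sqrt{1-2u}.
\end{equation}
As $u$ runs over $(-\infty,1/3)$, $h$ decreases from $\infty$ to $0$ and $y$ increases. We can therefore write $1/h=n(y)$, where
\begin{equation}\label{n}
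\frac{dn}{dy}=\frac{2-3u}{(1-3u)^3}>0,\qquad n=1+2y+\frac{15}{2}y^2+\dots
\end{equation}
For a general solution we \emph{define} $u(\rho)$ and the \emph{optical mass} $\mu(\rho)$ by \eqref{schw}, so that $1/h=n(\mu/\rho)$. The conditions \eqref{asym} give $h=1-2M/\rho+o(\rho^{-1})$, and hence $\mu(\infty)=M$.

Let a dot denote $\rho\,d/d\rho=(z/h^2)\,d/dx$, and put
\begin{equation}
N=Ar'^2,\qquad \chi=\frac{zr'}{r},\qquad \chi_0=1-3u.
\end{equation}
The definitions of $h$, $z$ and $D$, together with $z'=1$, imply
\begin{equation}\label{id}
\chi^2=Nh^2,\qquad D=3N-1-2\chi,\qquad h\dot h=1+h^2-2\chi.
\end{equation}
From \eqref{schw} we have $dy/du=h$, $dh/du=-(2-3u)(1-2u)^{-3/2}$ and $1+h^2-2\chi_0=u(2-3u)/(1-2u)$. Substituting these in $d\mu/d\rho=y+h\dot u$, and factorizing $D=3\chi^2/h^2-2\chi-1$, we find
\begin{equation}\label{dmu}
\frac{d\mu}{d\rho}=\frac{2(1-2u)^{3/2}}{2-3u}\,(\chi-\chi_0),\qquad D=(\chi-\chi_0)\Bigl(\frac{3\chi}{h^2}+\frac1{\chi_0}\Bigr).
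\end{equation}
Wherever $r'>0$, the sign of $d\mu/d\rho$ is thus the sign of $D$.

The quantity $D/8\pi G_*r^2$ is the radial pressure of the scalar fields, whose sign also plays a role in no-hair proofs \cite{bek}. Here it can be fixed without any condition on $W$. In a ghost-free theory $r(x)$ is concave by \eqref{e1}. Hence $r'\ge1$ and $r(x+\xi)\le r+r'\xi$ for $\xi\ge0$. Integrating \eqref{B} from $x$ to infinity gives
\begin{equation}\label{key}
\frac{A}{r^2}=2\int_0^\infty\frac{(z+\xi)\,d\xi}{r(x+\xi)^4}\ \ge\ 2\int_0^\infty\frac{(z+\xi)\,d\xi}{(r+r'\xi)^4}=\frac{1+2\chi}{3r^2r'^2}.
\end{equation}
This says that $3N\ge1+2\chi$, or $D\ge0$. Equality holds only if $r$ is linear on $[x,\infty)$, that is, only if $\kappa=0$ there.

For a ghost, $\kappa\le0$ and $r$ is convex. Where $r'>0$ the inequality \eqref{key} is reversed, so $\chi\le\chi_0$. Where $r'\le0$ we have $\chi\le0<\chi_0$ directly. We have proved the following.

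\emph{In every ghost-free theory $\mu(\rho)$ is non-decreasing and tends to $M$. Its derivative vanishes at a given radius only if the scalar fields are constant outside that radius. For a ghost, $\mu(\rho)$ is non-increasing.}

From now on the theory is ghost-free unless we say otherwise. Some results will also use the condition
\begin{equation}\label{MS}
N\le1\quad\text{in the exterior},
\end{equation}
which states that the Misner-Sharp mass $r(1-N)/2$ is non-negative. It holds, for example, for a regular body whose matter obeys the weak energy condition, if $W\ge0$. With \eqref{id} and $D\ge0$ it yields
\begin{equation}\label{cons}
\chi\le\frac{3N-1}{2}\le N,\qquad h\le\sqrt N\le1,\qquad u\ge0,\qquad h\dot h\ge(1-\chi)^2\ge0.
\end{equation}

\subsection{PPN parameter $\gamma$}\label{sec32}

To define $\gamma$ we need the Keplerian mass \cite{alsing,dl}. The physical metric is $e^{2\psi}(-dt^2+d\rho^2/h^2+\rho^2d\Omega^2)$ with $e^{2\psi}=a^2A$. A test body on a circular orbit of radius $\rho_K$ and angular frequency $\omega$ obeys $\partial_\rho[e^{2\psi}(1-\omega^2\rho^2)]=0$. With $v=\omega\rho_K$, this reads $v^2/(1-v^2)=\dot\psi$.

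In the Schwarzschild metric $\dot\psi=u/(1-3u)$. An observer who assumes GR therefore assigns to the body the value $u_K=v^2/(1+2v^2)$ and the mass
\begin{equation}\label{MK}
M_K=\rho_Ku_K\sqrt{1-2u_K}=\frac{\omega^2\rho_K^3}{(1+2\omega^2\rho_K^2)^{3/2}}.
\end{equation}
In the scalar-tensor theory $\dot\psi=\chi/h^2-1+\dot a/a$, and so
\begin{equation}\label{uK}
\frac{u_K}{1-3u_K}=\frac{u}{1-3u}+\frac{\chi-\chi_0}{h^2}+\frac{\dot a}{a}\qquad\text{at }\rho=\rho_K.
\end{equation}
The second term on the right is non-negative. The third is the scalar force on the test body, and it is non-negative when this force is attractive. In that case $M_K\ge\mu(\rho_K)$.

At first order the PPN optical metric coincides with the Schwarzschild one of mass $(1+\gamma)M_K/2$. The natural definition to all orders is therefore
\begin{equation}\label{gamma}
\gamma(\rho)=\frac{2\mu(\rho)}{M_K}-1.
\end{equation}
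\emph{The function $\gamma(\rho)$ is non-decreasing. If the scalar force on the calibrating orbit is attractive, then $\gamma(\rho)\le1$ for all $\rho\le\rho_K$.}

Let us compare this with \cite{dl}. At first order, for one canonical field of mass $m$ that vanishes at infinity, $\mu=M$ and $\varphi=-\alpha_0M\mathcal Fe^{-m\rho}/\rho$. Here $\alpha_0$ is the asymptotic coupling, and $\mathcal F$ is the mass-weighted average of $\sinh(mr)/mr$ over the body. Equation \eqref{uK} gives $M_K=M(1+\epsilon)$ and
\begin{equation}\label{gamma1}
\gamma=\frac{1-\epsilon}{1+\epsilon},\qquad \epsilon=\alpha_0^2\,\mathcal F\,(1+m\rho_K)\,e^{-m\rho_K}.
\end{equation}
In the hybrid theory $\alpha_0^2=-\phi_0/3$. The expression of \cite{dl} is \eqref{gamma1} with $\mathcal F=1$ and without the factor $1+m\rho_K$. That factor, standard in fifth-force studies \cite{talmadge,adelberger}, appears because an orbit measures the gradient of the potential and not its value. With the mass taken from Kepler's law, the equality $\tilde\gamma=\gamma^{\rm eff}$ of \cite{dl} is thus accurate only for $m\rho_K\ll1$.

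\subsection{Shapiro time delay}\label{sec33}

Consider two distinct static stations at optical radii $\rho_1,\rho_2>\rho_0$, separated by an angle $\Phi$. Let $T$ be the travel time of the fastest signal between them through the exterior, in the time of a clock at infinity. It is the least length, in the metric \eqref{opt}, of a curve joining the stations. If the fastest curve does not touch the boundary $\rho=\rho_0$, it is a light ray. Let $T_\mu$ be the same quantity for the Schwarzschild metric of constant mass $\mu$, with the same $\rho_1$, $\rho_2$ and $\Phi$.

Put $\rho_+=\max(\rho_1,\rho_2)$. Replacing $\rho$ by $\min(\rho,\rho_+)$ never lengthens a curve, so only the region $\rho\le\rho_+$ matters. There $1/h\le n(\mu(\rho_+)/\rho)$. Every curve is then no longer than it is in the Schwarzschild metric of mass $\mu(\rho_+)$.

Next, let $b$ be the least value of $\rho$ on the fastest curve. For a ray with a turning point, $b$ is the impact parameter. Along this curve $1/h\ge n(\mu(b)/\rho)$, so its length is at least $T_{\mu(b)}$. Therefore
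\begin{equation}\label{main}
\boxed{\,T_{\mu(b)}\ \le\ T\ \le\ T_{\mu(\rho_+)}\ \le\ T_M\,}
\end{equation}
for any potential and any strength of the field.

Suppose that $T=T_M$. Then the fastest Schwarzschild curve has the same length in both metrics. The radius $\rho$ is not constant along it, since a circle of constant $\rho>\rho_0$ is not a geodesic. Hence $\mu=M$ on the interval of radii that it covers, and by monotonicity at all larger radii. By section~\ref{sec31}, \emph{$T<T_M$ unless the scalar fields are constant outside the smallest sphere reached by the Schwarzschild signal.} For a ghost, $\mu\ge M$, and the same comparison gives $T\ge T_M$. In the hybrid theory the sign of $T-T_M$ is therefore the sign of $\phi$.

The same reasoning shows that $T_\mu$ increases strictly with $\mu$. The measured parameter $\tilde\gamma$ can then be defined by $T=T_{(1+\tilde\gamma)M_K/2}$, which at first order is the usual Shapiro formula. In these terms \eqref{main} becomes
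\begin{equation}\label{gg}
\gamma(b)\le\tilde\gamma\le\gamma(\rho_+).
\end{equation}
This is the exact relation between the parameter in the metric and the parameter in the delay. If the scalar force on the calibrating orbit is attractive and $\rho_+\le\rho_K$, it gives $\tilde\gamma\le1$ to all orders.

We turn to the deflection. Along a ray with impact parameter $b$,
\begin{equation}\label{ray}
\frac{d\Phi}{dt}=\frac{b}{\rho^2},\qquad \frac{d\rho}{dt}=\pm h\sqrt{1-\frac{b^2}{\rho^2}}.
\end{equation}
Setting $\rho=b\tau$, we obtain the total deflection angle
\begin{equation}\label{theta}
\theta(b)=2\int_1^\infty\Bigl[n\Bigl(\frac{\mu(b\tau)}{b\tau}\Bigr)-1\Bigr]d\nu,\qquad d\nu=\frac{d\tau}{\tau\sqrt{\tau^2-1}}.
\end{equation}
If $\Theta_\mu(b)$ denotes the exact Schwarzschild angle, the monotonicity of $\mu$ gives
\begin{equation}\label{thb}
\Theta_{\mu(b)}(b)\le\theta(b)\le\Theta_M(b).
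\end{equation}
Both inequalities are strict unless the fields are constant for $\rho\ge b$. For a ghost, $\theta\ge\Theta_M$.

One can say more without knowing $M$ or $M_K$. Let $M_\theta(b)$ be the mass inferred in GR from the deflection, defined by $\Theta_{M_\theta}(b)=\theta(b)$. Assume \eqref{MS}, and define a function $Q$ by $Q(n)=y\,dn/dy$. From \eqref{n},
\begin{equation}
Q_n\equiv\frac{dQ}{dn}=1+3\cdot\frac{u}{1-3u}\cdot\frac{1-2u}{1-3u}\cdot\frac{5-6u}{2-3u}.
\end{equation}
Each fraction is non-negative and increasing on $0\le u<1/3$, so $Q$ is convex.

Fix $b$, and put $n_1(\tau)=1/h(b\tau)$ and $n_0(\tau)=n(M_\theta/b\tau)$. By the definition of $M_\theta$ we have $\int(n_0-n_1)\,d\nu=0$. Since $\mu$ is monotonic, there is a $\tau_*\in[1,\infty]$ such that $n_0\ge n_1$ for $\tau<\tau_*$ and $n_0\le n_1$ for $\tau>\tau_*$. By \eqref{cons}, $n_1$ is non-increasing in $\tau$. We differentiate \eqref{theta}, drop the non-negative term containing $d\mu/d\rho$, and use the convexity of $Q$:
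\begin{align}
\frac b2\Bigl(\frac{d\theta}{db}-\frac{\partial\Theta_\mu}{\partial b}\Big|_{\mu=M_\theta}\Bigr)
&\ge\int\bigl[Q(n_0)-Q(n_1)\bigr]d\nu\ \ge\ \int Q_n(n_1)\,(n_0-n_1)\,d\nu\nonumber\\
&=\int\bigl[Q_n(n_1)-Q_n(n_1(\tau_*))\bigr](n_0-n_1)\,d\nu\ \ge\ 0.
\end{align}
In the last integral the two factors have the same sign. The left-hand side equals $\frac b2(\partial\Theta_\mu/\partial\mu)\,dM_\theta/db$, and $\partial\Theta_\mu/\partial\mu>0$. Thus, \emph{under condition \eqref{MS},}
\begin{equation}\label{mono}
\frac{dM_\theta}{db}\ge0.
\end{equation}
At first order $M_\theta$ is constant \cite{toniato}. Beyond first order it can vary, but only in one direction.

\subsection{Size of the scalar correction}\label{sec34}

In this subsection we assume \eqref{MS} and $W\ge0$. We consider a ray with a turning point at $\rho=b>\rho_0$; for the delay it is the fastest ray between the stations. A subscript $b$ marks values at the turning point. We measure the strength of gravity by
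\begin{equation}
\Gamma=\frac{1}{1-3\bar u},\qquad\text{where}\quad \bar u\sqrt{1-2\bar u}=\frac Mb,\quad \bar u<\frac13.
\end{equation}
For $\rho\ge b$ we have $0\le\mu/\rho\le M/b$. On this range of $y$, equations \eqref{schw} and \eqref{n} give $n\le\Gamma$ and $dn/dy\le2\Gamma^3$. Hence, by \eqref{theta},
\begin{equation}\label{dth}
\Theta_M-\theta\le4\Gamma^3\int_1^\infty\frac{M-\mu(b\tau)}{b\tau}\,d\nu.
\end{equation}

For the delay, $T_M$ is at most the Schwarzschild length of the actual ray. This length is $\int\sqrt{1+\Delta\,(d\rho/dt)^2}\,dt$, where $\Delta=n^2(M/\rho)-n^2(\mu/\rho)\le4\Gamma^4(M-\mu)/\rho$. We use $\sqrt{1+X}\le1+X/2$, equation \eqref{ray} and $h\le1$, and extend both legs of the ray to infinity. The result is
\begin{equation}\label{dT}
T_M-T\le4\Gamma^4\int_b^\infty\frac{M-\mu(\rho)}{\rho}\sqrt{1-\frac{b^2}{\rho^2}}\;d\rho.
\end{equation}

It remains to bound $M-\mu$. In \eqref{dmu}, the inequalities $\chi\ge\chi_0$ and $u\ge0$ give $3\chi/h^2+1/\chi_0\ge2(2-3u)/(1-3u)\ge4$ and $2(1-2u)^{3/2}\le2-3u$. Therefore
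\begin{equation}\label{D4}
\frac{d\mu}{d\rho}\le\frac D4.
\end{equation}
Introduce
\begin{equation}
s=r\sqrt{A\kappa}=r|\nabla\varphi|,\qquad w=2r^2W,\qquad k=\frac{2\chi}{h^2}-1=\frac{2N}{\chi}-1,
\end{equation}
so that $D=s^2-w$. Since $kh=2\sqrt N-h$, it follows from \eqref{cons} that
\begin{equation}\label{kh}
1\le\frac{N+1}{2\sqrt N}\le kh\le2-h\le\Gamma,\qquad k\ge1\qquad(\rho\ge b).
\end{equation}
Equations \eqref{e1} and \eqref{id} give
\begin{equation}\label{chidot}
\dot\chi=\frac{\chi(1-\chi)}{h^2}-s^2,\qquad \dot N=\frac{2N}{\chi}\,(N-\chi-s^2),
\end{equation}
and hence
\begin{equation}\label{Ddot}
\dot D=\frac2\chi\bigl[ND-(3N-\chi)s^2\bigr]=-2ks^2-(k+1)w.
\end{equation}
In particular $\dot D\le-2D$, so that $D\le s_b^2b^2/\rho^2$ for $\rho\ge b$. By \eqref{D4}, $M-\mu\le s_b^2b^2/4\rho$. Substituting in \eqref{dth} and \eqref{dT}, we obtain
\begin{equation}\label{univ}
\boxed{\,0\le\Theta_M-\theta\le\frac\pi4\,\Gamma^3s_b^2,\qquad 0\le T_M-T\le\frac\pi4\,\Gamma^4\,b\,s_b^2\,}
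\end{equation}
for any number of fields and any non-negative potential.

For a single massive field the bounds can be refined. Let the field be canonical and vanish at infinity. Suppose that, on the range of values it takes for $\rho\ge b$,
\begin{equation}\label{pot}
\varphi W_\varphi\ge2\eta W,\qquad \varphi W_\varphi\ge m_0^2\varphi^2,
\end{equation}
with constants $0<\eta\le1$ and $m_0\ge0$. For $W=m^2\varphi^2/2+\lambda\varphi^4$ with $\lambda\ge0$, one can take $\eta=1$ and $m_0=m$. For any potential with a minimum of mass $m>0$ at $\varphi=0$, one can take $\eta\to1$ and $m_0\to m$ as the amplitude decreases.

The scalar equation $(Ar^2\varphi')'=r^2W_\varphi$ shows that $Ar^2\varphi\varphi'$ is non-decreasing. If it were positive somewhere, $\varphi^2$ would grow from there on and could not tend to zero. So $\varphi\varphi'\le0$, and we may take $\varphi\ge0$ and $s=-r\sqrt A\,\varphi'$. Using $r\sqrt A=z/h=\rho A$, whose logarithm has dot derivative $k$, we find
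\begin{equation}\label{sys}
\dot\varphi=-\frac sh,\qquad \dot s=-ks-\frac{r^2W_\varphi}{h},\qquad \dot A=(k-1)A\ge0.
\end{equation}
Put $C=\Gamma/\eta$ and $E=D-C(2\varphi s-\varphi^2)$. From \eqref{Ddot} and \eqref{sys},
\begin{equation}
\dot E=2\Bigl(\frac Ch-k\Bigr)s^2+\Bigl[\frac{2C}{h}\,r^2\varphi W_\varphi-(k+1)w\Bigr]+2C\Bigl(k-\frac1h\Bigr)\varphi s.
\end{equation}
All three terms are non-negative by \eqref{kh} and \eqref{pot}. Since $s$ is non-increasing and $D,\varphi\to0$, we have $E\to0$ at infinity, and so $E\le0$. As $h\le1$, it follows that $D\le C(2\varphi s/h-\varphi^2)=-C\,d(\rho\varphi^2)/d\rho$. With \eqref{D4} this gives
\begin{equation}\label{muphi}
M-\mu(\rho)\le\frac{\Gamma}{4\eta}\,\rho\,\varphi^2(\rho).
\end{equation}

To control the decay of $\varphi$, let $\Psi=\rho\varphi$ and $l=\int_b^\rho d\rho/h\ge\rho-b$. Then $d\Psi/dl=h\varphi-s$ and
\begin{equation}
\frac{d^2\Psi}{dl^2}=\frac h\rho\bigl[\dot h\varphi+(k-1)s\bigr]+A\rho W_\varphi\ \ge\ m_0^2A_b\Psi.
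\end{equation}
Since $\Psi=o(l)$, the maximum principle gives $\Psi\le\Psi_b\exp(-m_0\sqrt{A_b}\,l)$. Therefore $\varphi(b\tau)\le\varphi_b\,\tau^{-1}e^{-m_0r_b(\tau-1)}$. Inserting this and \eqref{muphi} into \eqref{dth} and \eqref{dT}, we arrive at
\begin{equation}\label{massive}
\boxed{\,0\le\Theta_M-\theta\le\frac{\Gamma^4}{\eta}\,\varphi_b^2\,J_3,\qquad 0\le T_M-T\le\frac{\Gamma^5}{\eta}\,b\,\varphi_b^2\,(J_1-J_3)\,}
\end{equation}
where
\begin{equation}
J_p=\int_1^\infty\frac{e^{-2m_0r_b(\tau-1)}\,d\tau}{\tau^p\sqrt{\tau^2-1}}.
\end{equation}

These bounds are sharp in the weak-field limit. At leading order, with $mb$ fixed, $\Gamma=\eta=1$, $\varphi=qe^{-m\rho}/\rho$, and \eqref{D4} is an equality. Then $D=q^2(1+2m\rho)e^{-2m\rho}/\rho^2$ and $M-\mu=\rho\varphi^2/4$. Both upper bounds in \eqref{massive} are saturated at this order, the second for distant stations. For $m=0$ we have $s_b=\varphi_b$ and $J_3=J_1-J_3=\pi/4$, so \eqref{univ} is saturated as well.

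As a check, for $mb\gg1$ one has $J_3\simeq\frac12\sqrt{\pi/mb}\,[1-13/(16mb)]$. The scalaron amplitude of \cite{kl} is $2\varphi_b/\sqrt3$, and with this normalization we recover their eq.~(20) and its first correction. Their second-order deflection is thus, up to the factor $\Gamma^4/\eta$ and the replacement $mb\to m_0r_b$, an upper bound to all orders.

Finally, $s_b$ can be bounded in terms of the source. Take one canonical field, with $\varphi W_\varphi\ge0$ and $|\alpha|\le\alpha_{\max}$ everywhere, and a body with a regular centre. Inside the body $(Ar^2\varphi')'=r^2(W_\varphi-4\pi G_*\alpha\mathcal T)$, where $\mathcal T$ is the Einstein-frame trace of the matter stress tensor. If $\varphi_b>0$, move inwards from $b$ to the first zero of $\varphi$, or to the centre if there is none. At that point $Ar^2\varphi'\ge0$, and on the way $W_\varphi\ge0$. Integration gives
\begin{equation}\label{source}
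s_b\le\frac{\alpha_{\max}M_*}{bA_b},\qquad M_*=4\pi G_*\int|\mathcal T|\,r^2dx.
\end{equation}
For the Sun, taking $M_*\simeq1.48$~km and $b\ge6.96\times10^5$~km, equations \eqref{univ} and \eqref{source} give $T_M-T\lesssim8.2\,\alpha_{\max}^2$~ps. In the ghost-free hybrid theory $\alpha^2<1/3$ by \eqref{hyb}. The whole nonlinear scalar correction to $T_M$ is then below $3$~ps, for every scalar mass and every potential in this class.

\subsection{Reconstruction of the scalar potential}\label{sec35}

The travel time determines the deflection, because $b=\partial T/\partial\Phi$ and $\Phi\to\pi+\theta(b)$ for distant stations. Equation \eqref{theta} is of Abel type; Abel inversion was recently used to recover a metric function from lensing in \cite{ghosh}. Exchanging the order of integration gives $\int_\rho^\infty\theta\,db/\sqrt{b^2-\rho^2}=\pi\int_\rho^\infty(1/h-1)\,d\rho/\rho$, so that
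\begin{equation}\label{abel}
\frac1{h(\rho)}=1-\frac\rho\pi\,\frac{d}{d\rho}\int_\rho^\infty\frac{\theta(b)\,db}{\sqrt{b^2-\rho^2}}.
\end{equation}

Light alone fixes the metric only up to a conformal factor. The field equation \eqref{e2} removes this freedom, since it reads $\dot z=z/h^2$, with $z/\rho\to1$ at infinity. Thus
\begin{equation}\label{rec1}
z=\rho\exp\Bigl[-\int_\rho^\infty\Bigl(\frac1{h^2}-1\Bigr)\frac{d\rho}{\rho}\Bigr],\qquad x=z+3M,\qquad r^2=\frac{z\rho}{h},\qquad A=\frac{z}{\rho h}.
\end{equation}
With $\chi=(1+h^2-h\dot h)/2$, equations \eqref{e3}, \eqref{id} and \eqref{chidot} give
\begin{equation}\label{rec2}
s^2=\frac{\chi(1-\chi)}{h^2}-\dot\chi,\qquad \sigma_{IJ}\dot\varphi^I\dot\varphi^J=\frac{s^2}{h^2},\qquad W=\frac{1}{2r^2}\Bigl(s^2+1+2\chi-\frac{3\chi^2}{h^2}\Bigr).
\end{equation}
\emph{The deflection curve therefore determines the Einstein-frame metric, and the potential as a function of distance along the path traced in field space. It does not determine the coupling $a(\varphi)$}, which enters none of the exterior equations.

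A ghost-free theory must satisfy
\begin{equation}\label{char}
\chi(1-\chi)\ge h^2\dot\chi.
\end{equation}
Conversely, let $h>0$ be smooth, with a twice differentiable expansion $h=1-2M/\rho+O(\rho^{-2})$, and let \eqref{char} hold strictly. Define a metric by \eqref{rec1}. Direct substitution shows that it satisfies \eqref{asym} and \eqref{B}, and hence \eqref{e2}. Define a canonical field by $\dot\varphi=-s/h$. It is strictly monotonic, and it converges at infinity because $s^2=O(\rho^{-2})$. Then \eqref{rec2} defines $W(\varphi)$ on the range of the field, and \eqref{e1} and \eqref{e3} hold. The scalar equation follows from the Bianchi identity, since $\varphi'\ne0$. Thus \eqref{char} is necessary, and its strict form is sufficient, for a deflection curve with these asymptotics to come from the exterior of a ghost-free scalar-tensor theory.

\section{Conclusions and discussion}\label{sec4}

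We asked what a time-delay experiment measures in a massive scalar-tensor theory, and how the result can depart from GR. For a static spherical body it measures a value of the optical mass $\mu(\rho)$, taken between the closest approach and the outer station. This function is monotonic in every ghost-free theory. Signals therefore arrive no later, and bend no more, than in the Schwarzschild metric of the same total mass. For a ghost both statements are reversed.

The first-order equality proposed in \cite{dl} is replaced by the exact relation \eqref{gg}, whose first-order limit is \eqref{gamma1}. The negative correction found perturbatively in \cite{bs,kl} keeps its sign to all orders, and \eqref{univ} and \eqref{massive} bound its size. For the Sun the nonlinear correction is at most a few picoseconds in the hybrid theory, which justifies treating $\mu$ as a constant when interpreting the Cassini data. For compact bodies, \eqref{mono} and \eqref{char} are tests that need no orbital mass and no choice of potential.

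The inequalities \eqref{main}, \eqref{thb} and \eqref{mono} use only $r''\le0$ and $z'=1$, together with \eqref{MS} for the last. They therefore extend to any Einstein-frame source with $T^t_t=T^\theta_\theta$ that obeys the radial null energy condition, such as a static k-essence field of positive kinetic energy. Our proofs do rely on spherical symmetry, asymptotic flatness and the absence of matter in the exterior. Rotating bodies, binary systems and screening by ambient matter are not covered.

\begin{thebibliography}{99}

\bibitem{will} C.~M.~Will, \emph{Theory and Experiment in Gravitational Physics}, 2nd ed., Cambridge University Press (2018).

\bibitem{cassini} B.~Bertotti, L.~Iess and P.~Tortora, Nature \textbf{425} (2003) 374.

\bibitem{papa} L.~Perivolaropoulos, Phys. Rev. D \textbf{81} (2010) 047501 [arXiv:0911.3401].

\bibitem{alsing} J.~Alsing, E.~Berti, C.~M.~Will and H.~Zaglauer, Phys. Rev. D \textbf{85} (2012) 064041 [arXiv:1112.4903].

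\bibitem{deng} X.-M.~Deng and Y.~Xie, Phys. Rev. D \textbf{93} (2016) 044013.

\bibitem{karam} A.~Karam, S.~S\'anchez L\'opez and J.~J.~Terente D\'iaz, \emph{Post-Newtonian constraints on scalar-tensor gravity}, arXiv:2604.16226.

\bibitem{dl} P.~I.~Dyadina and S.~P.~Labazova, \emph{On Shapiro time delay in massive scalar-tensor theories}, arXiv:2111.13900.

\bibitem{toniato} J.~D.~Toniato and D.~C.~Rodrigues, Phys. Rev. D \textbf{104} (2021) 044020 [arXiv:2106.12542].

\bibitem{bs} J.~D.~Bekenstein and R.~H.~Sanders, Astrophys. J. \textbf{429} (1994) 480 [astro-ph/9311062].

\bibitem{def} T.~Damour and G.~Esposito-Far\`ese, Phys. Rev. D \textbf{53} (1996) 5541 [gr-qc/9506063].

\bibitem{vnc} K.~S.~Virbhadra, D.~Narasimha and S.~M.~Chitre, Astron. Astrophys. \textbf{337} (1998) 1.

\bibitem{kl} Y.~Kumaran and I.~Lopes, \emph{Light deflection by screened scalar hair in quadratic gravity: the second-order treatment}, arXiv:2612.28366.

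\bibitem{yanglu} R.-Q.~Yang and H.~L\"u, \emph{Universal bounds on the size of a black hole}, arXiv:2001.00027.

\bibitem{hybrid} T.~Harko, T.~S.~Koivisto, F.~S.~N.~Lobo and G.~J.~Olmo, Phys. Rev. D \textbf{85} (2012) 084016.

\bibitem{bl} O.~Bechmann and O.~Lechtenfeld, Class. Quant. Grav. \textbf{12} (1995) 1473.

\bibitem{bronnikov} K.~A.~Bronnikov and G.~N.~Shikin, Grav. Cosmol. \textbf{8} (2002) 107.

\bibitem{acl} M.~A.~Abramowicz, B.~Carter and J.-P.~Lasota, Gen. Rel. Grav. \textbf{20} (1988) 1173.

\bibitem{bek} J.~D.~Bekenstein, Phys. Rev. D \textbf{51} (1995) R6608.

\bibitem{talmadge} C.~Talmadge, J.-P.~Berthias, R.~W.~Hellings and E.~M.~Standish, Phys. Rev. Lett. \textbf{61} (1988) 1159.

\bibitem{adelberger} E.~G.~Adelberger, B.~R.~Heckel and A.~E.~Nelson, Ann. Rev. Nucl. Part. Sci. \textbf{53} (2003) 77.

\bibitem{ghosh} A.~Ghosh and U.~Debnath, \emph{An Abel-inversion formalism for spacetime metric reconstruction from light deflection}, arXiv:2609.16844.

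\end{thebibliography}

\end{document}
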